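\documentclass[letterpaper,leqno]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newcommand{\CSK}{C_{\mathrm{SK}}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of Tightness of the Mutual Dependence Bound on
  Secret-key Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chan~\cite{chan08} proved that the mutual dependence bound of
  Csisz\'ar and Narayan~\cite{csiszar04} equals the secret-key capacity
  when every user is active, and that it can exceed the capacity when
  there are helpers. We give a shorter proof of both statements. For
  the first, we write down an optimal rate tuple and check its
  Slepian-Wolf constraints by one induction, using only the chain rule
  and the fact that conditioning reduces entropy. No linear programming
  duality, analysis of tight constraints or theorem of submodular
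  optimization is needed. For the second, two counting arguments
  replace the computer calculation for Chan's six-terminal example. The
  same induction also covers one or two helpers.
\end{abstract}

\section*{Acknowledgment}
Theorem~\ref{thm:main}, the counter-example and the six constraints used
to analyze it are due to Chan~\cite{chan08}. The rate tuple used below
is also known. It is the greedy vector of Edmonds~\cite{edmonds70} for a
Dilworth truncation, and it is computed for this problem in
\cite{milo11,ding18}. Merging the blocks of a partition that meet a
given set is a classical step in the study of that truncation
\cite{lovasz77,narayanan95}. Proposition~\ref{pro:helpers} is due to
Pathegama and Bhattacharya~\cite{pathegama26}. The contribution here is
the direct verification of these results.

\section{Introduction}
\label{sec:introduction}

Suppose several users observe correlated memoryless sources and can talk
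over a public channel. Some are active and want a common secret key,
while the rest only help. How long can the key be? Csisz\'ar and
Narayan~\cite{csiszar04} showed that the best key rate is the joint
entropy minus the least rate of communication for omniscience (CO), that
is, of discussion that lets each active user recover every source. They
also bounded the key rate by a minimum over partitions of the users,
called the mutual dependence. Chan~\cite{chan08} showed that this bound
is attained when there are no helpers, but not in general.

Why should a partition determine the answer? The proofs known to us
start from an extremal solution of a linear program and extract a
partition from it. The original proof~\cite{chan08} takes an optimal
dual solution, applies complementary slackness, shows that unions of
tight constraints are tight, and groups the columns of the resulting
incidence matrix. The recent proof in~\cite{pathegama26} analyzes the
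support of an optimal dual solution under strict supermodularity, and
removes that assumption by perturbing the source.

Other treatments \cite{chan10,chan15,ding18} place the result within
submodular optimization. There it follows from the theorem on Dilworth
truncation \cite[Theorems~2.5 and~2.6]{fujishige05}, which contains the
difficulty. Writing out that route gives the shortest earlier argument
we know. One chooses a maximal point of a polyhedron, shows that every
user lies in a tight set, proves that intersecting tight sets have a
tight union, and concludes that the maximal tight sets form a partition.

We go in the opposite direction, from partitions to rates. The rates are
given by a formula, and their sum is correct by telescoping. Only their
achievability remains to be checked, and this takes one entropy
inequality and an induction. The extremal point, the lemma on tight sets
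and the extraction of a partition are no longer needed.

\section{Preliminaries}
\label{sec:preliminaries}

Write $[j]:=\{1,\dots,j\}$, with $[0]:=\emptyset$. The terminals are
$M:=[m]$, and terminal $i$ observes independent copies of a random
variable $X_i$ with a finite alphabet. The active users form a set
$A\subseteq M$ with $|A|\geq 2$, and the other terminals are helpers.
For $S\subseteq M$ and $R\in\mathbb{R}^m$, put $X_S:=(X_i:i\in S)$ and
$R(S):=\sum_{i\in S}R_i$. Entropies are in bits.

A rate tuple $R$ is \emph{achievable} for CO if it satisfies the
Slepian-Wolf constraints
\begin{align}
  R(B)\geq H(X_B|X_{B^c})
  \label{eq:SW}
\end{align}
for all non-empty $B\subseteq M$ with $B\not\supseteq A$. By
\cite{csiszar04}, the secret-key capacity is
\begin{align}
  \CSK(A)=H(X_M)-\min_{R\text{ achievable}}R(M).
  \label{eq:CSK}
\end{align}
This characterization is the starting point of \cite{chan08}, and it is
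the only result we quote.

Call a partition \emph{admissible} if each of its blocks meets $A$. When
$A=M$, every partition is admissible. For a partition $\cP$ of $M$ with
at least two blocks, let
\begin{align}
  I(\cP):=\frac{1}{|\cP|-1}\Bigl(\sum_{C\in\cP}H(X_C)-H(X_M)\Bigr).
  \label{eq:I}
\end{align}
The \emph{mutual dependence} $I(A)$ is the least value of $I(\cP)$ over
the admissible partitions of $M$ with at least two blocks.

\section{Statement of results}
\label{sec:results}

Given a candidate key rate $\gamma\in\mathbb{R}$, define
\begin{align*}
  g(S):=H(X_S)-\gamma \qquad (\emptyset\neq S\subseteq M),
\end{align*}
and call $\sum_{C\in\cP}g(C)$ the \emph{cost} of a partition $\cP$. Both
quantities to be compared can be expressed through $g$.

\begin{pro}[Reformulation]
  \label{pro:reform}
  (a) A tuple $R$ with $R(M)=g(M)$ is achievable iff $R(S)\leq g(S)$
  for every $S\subseteq M$ that meets $A$.

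  (b) $\gamma\leq I(A)$ iff every admissible partition of $M$ costs at
  least $g(M)$.
\end{pro}

The rates are obtained by adding the users one at a time and charging
each the change in the cost of a cheapest partition.

\begin{pro}[Explicit rates]
  \label{pro:rates}
  Let $f_j$ be the least cost of a partition of $[j]$, with $f_0:=0$,
  and let
  \begin{align}
    R_j:=f_j-f_{j-1}\qquad (j\in M).
    \label{eq:rates}
  \end{align}
  Then $R(S)\leq g(S)$ for every non-empty $S\subseteq M$.
\end{pro}

Taking $\gamma=I(M)$ gives the first half of the main theorem.

\begin{thm}[Tightness \cite{chan08}]
  \label{thm:main}
  For every source,
  \begin{align*}
    \CSK(M)=I(M).
  \end{align*}
  With helpers, equality can fail: there is a source with $m=6$ and
  $|A|=3$ such that $\CSK(A)<I(A)$.
\end{thm}

A counter-example needs at least three helpers. This is not part of the
main theorem, but Appendix~\ref{sec:helpers} obtains it from the same
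induction.

\begin{pro}[At most two helpers \cite{pathegama26}]
  \label{pro:helpers}
  If $|A|\geq m-2$, then $\CSK(A)=I(A)$.
\end{pro}

\section{Interpretation of the rates}
\label{sec:interpretation}

The condition $R(S)\leq H(X_S)-\gamma$ says that each group must keep
$\gamma$ bits of its entropy out of the public discussion. Why do
partitions enter the rates? A group can be held to this budget as a
whole, or it can be split into blocks that are each held to their own.
The number $f_j$ is the strongest limit on $R([j])$ obtained in this way,
and \eqref{eq:rates} meets all these limits with equality.

For example, let $X_1,X_2$ be independent uniform bits, and let
$X_3=X_1\oplus X_2$. Then $\gamma=I(M)=\frac12$. The increments of $g$
itself along $[1],[2],[3]$ are $(\frac12,1,0)$, which puts user~$2$ over
its budget of $\frac12$. Splitting $\{1,2\}$ into singletons lowers its
cost from $\frac32$ to $1$. Hence $(f_1,f_2,f_3)=(\frac12,1,\frac32)$,
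and \eqref{eq:rates} gives the optimal tuple $(\frac12,\frac12,\frac12)$.

\section{Counter-example}
\label{sec:counter-example}

We use the source of \cite{chan08}, written in terms of three bits. Let
$m=6$ and $A=\{1,2,3\}$. The helpers observe independent uniform bits
$X_4,X_5,X_6$, and the active users observe
\begin{align*}
  X_1=X_4\oplus X_6,\quad X_2=X_5\oplus X_6,\quad X_3=X_4\oplus X_5.
\end{align*}
The six observations are distinct non-zero linear forms over
$\mathbb{F}_2$, and $H(X_S)$ is the dimension of the span of those in
$S$. In particular, $H(X_M)=3$.

To bound the capacity, take $\gamma=\CSK(A)$ and an optimal tuple $R$,
so that $R(M)=3-\gamma$. The sets
\begin{align*}
  \{1\},\ \{2\},\ \{3\},\ \{1,4,6\},\ \{2,5,6\},\ \{3,4,5\}
\end{align*}
all meet $A$, have entropies $1,1,1,2,2,2$, and cover each terminal
exactly twice. Adding their inequalities from
Proposition~\ref{pro:reform}(a) gives $2(3-\gamma)\leq 9-6\gamma$. Thus
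$\CSK(A)\leq\frac34$.

To bound the mutual dependence, observe that a non-empty proper subset
$C$ of $M$ with entropy $1$, $2$ or $3$ has at most $1$, $3$ or $5$
elements, respectively. That is,
\begin{align}
  2H(X_C)\geq |C|+1.
  \label{eq:count}
\end{align}
An admissible partition $\cP$ in the definition of $I(A)$ has
$k\in\{2,3\}$ blocks. By \eqref{eq:count}, their entropies sum to at
least $3+k/2$. The sum is an integer, so it is at least $4$ if $k=2$ and
at least $5$ if $k=3$. In both cases \eqref{eq:I} gives $I(\cP)\geq1$.
Therefore
\begin{align*}
  \CSK(A)\leq\tfrac34<1\leq I(A).
\end{align*}

\section{Proofs of results}
\label{sec:proofs}

The reformulation only rearranges the definitions.

\begin{IEEEproof}[Proof of Proposition~\ref{pro:reform}]
  (a) Put $S=B^c$. Then $B\not\supseteq A$ iff $S$ meets $A$. Since
  $R(B)=g(M)-R(S)$ and $H(X_B|X_S)=g(M)-g(S)$, constraint \eqref{eq:SW}
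  reads $R(S)\leq g(S)$. The remaining case $S=M$ holds by assumption.

  (b) The partition $\{M\}$ costs $g(M)$. Any other partition $\cP$ of
  $M$ costs $g(M)+(|\cP|-1)(I(\cP)-\gamma)$.
\end{IEEEproof}

The upper bound of \cite{csiszar04} follows at once.

\begin{pro}[Upper bound]
  \label{pro:bound}
  $\CSK(A)\leq I(A)$.
\end{pro}

\begin{IEEEproof}
  Take $\gamma=\CSK(A)$ and an optimal $R$. By
  Proposition~\ref{pro:reform}(a), every admissible partition $\cP$ of
  $M$ satisfies $g(M)=\sum_{C\in\cP}R(C)\leq\sum_{C\in\cP}g(C)$. Now
  apply Proposition~\ref{pro:reform}(b).
\end{IEEEproof}

The whole work of the reverse inequality lies in the next proof. The
idea is to bound $f_j$ by merging $S$ into a cheapest partition of
$[j-1]$.

\begin{IEEEproof}[Proof of Proposition~\ref{pro:rates}]
  We use induction on $j:=\max S$. In a cheapest partition of $[j-1]$,
  let $C_1,\dots,C_r$ be the blocks that meet $S$, where $r=0$ is
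  allowed. Put $S_i:=S\cap C_i$ and $T:=S\cup C_1\cup\dots\cup C_r$. By
  the chain rule, and because conditioning reduces entropy,
  \begin{align}
    H(X_T|X_S)\leq\sum_{i=1}^r H(X_{C_i}|X_{S_i}).
    \label{eq:entropy}
  \end{align}
  In terms of $g$, this is
  $g(T)-g(S)\leq\sum_i\bigl(g(C_i)-g(S_i)\bigr)$. Replacing
  $C_1,\dots,C_r$ by the single block $T$ gives a partition of $[j]$.
  Hence
  \begin{align*}
    R_j=f_j-f_{j-1}
    &\leq g(T)-\textstyle\sum_i g(C_i)\\
    &\leq g(S)-\textstyle\sum_i g(S_i)\\
    &\leq g(S)-R(S\setminus\{j\}).
  \end{align*}
  The last step applies the induction hypothesis to the non-empty sets
  $S_i\subseteq[j-1]$, which partition $S\setminus\{j\}$. When $j=1$,
  there are no such sets and no hypothesis is needed. Thus
  $R(S)\leq g(S)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
  Let $A=M$ and $\gamma=I(M)$. By Proposition~\ref{pro:reform}(b), the
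  partition $\{M\}$ is a cheapest one, so the rates \eqref{eq:rates} sum
  to $f_m=g(M)$. They are achievable by Propositions~\ref{pro:rates}
  and~\ref{pro:reform}(a). Hence
  $\CSK(M)\geq H(X_M)-g(M)=I(M)$, and Proposition~\ref{pro:bound} gives
  equality. The second statement was proved in
  Section~\ref{sec:counter-example}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

When every user is active, the successive differences of cheapest
partition costs form an optimal rate tuple for CO. Checking this
directly proves $\CSK(M)=I(M)$ from the single entropy inequality
\eqref{eq:entropy}.

With helpers, the induction can break down because a piece $S_i$ may
contain no active user. This can be avoided when there are at most two
helpers. The counter-example shows that it cannot be avoided for three.

\appendices

\section{Extension to two helpers}
\label{sec:helpers}

\begin{IEEEproof}[Proof of Proposition~\ref{pro:helpers}]
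  Number the terminals so that the helpers come last, and take
  $\gamma=I(A)$. Define $f_j$ and $R_j$ as in
  Proposition~\ref{pro:rates}, but minimize over admissible partitions
  only. The partition $\{[j]\}$ is admissible because $1\in A$. As
  before, $R(M)=f_m=g(M)$. By Propositions~\ref{pro:reform}(a)
  and~\ref{pro:bound}, it suffices to prove $R(S)\leq g(S)$ whenever $S$
  meets $A$.

  We use induction on $j:=\max S$. Put $p:=m-2$ if $S$ contains two
  helpers, and $p:=j-1$ otherwise. In both cases $p<j$,
  \begin{align*}
    S\cap[p]\subseteq A
    \quad\text{and}\quad
    S\setminus[p]=[j]\setminus[p].
  \end{align*}
  Define $C_i$, $S_i$ and $T$ as in the proof of
  Proposition~\ref{pro:rates}, starting from a cheapest admissible
  partition of $[p]$. Since $T$ meets $A$, replacing the $C_i$ by $T$
  gives an admissible partition of $[j]$. Each $S_i$ is a non-empty
  subset of $A\cap[p]$, so the induction hypothesis applies to it. With
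  \eqref{eq:entropy}, we obtain
  \begin{align*}
    R(S\setminus[p])=f_j-f_p
    &\leq g(T)-\textstyle\sum_i g(C_i)\\
    &\leq g(S)-\textstyle\sum_i g(S_i)\\
    &\leq g(S)-R(S\cap[p]),
  \end{align*}
  which is the required inequality.
\end{IEEEproof}

\section{Exact values for the counter-example}
\label{sec:values}

Both estimates in Section~\ref{sec:counter-example} are exact, although
Theorem~\ref{thm:main} does not require this. The partition
$\{\{1\},\{2,\dots,6\}\}$ has $I(\cP)=1$, so $I(A)=1$. For the capacity,
take $\gamma=\frac34$ and the tuple
$R=(\frac14,\frac14,\frac14,\frac12,\frac12,\frac12)$ from
\cite{chan08}. Then $R(M)=\frac94=g(M)$. If a proper subset $S$ of $M$
meets $A$, then \eqref{eq:count} gives
\begin{align*}
  R(S)\leq\tfrac12|S|-\tfrac14\leq H(X_S)-\tfrac34=g(S).
\end{align*}
So $R$ is achievable, and $\CSK(A)=\frac34$.

The values printed in \cite{chan08} are $\CSK(A)=1.75$ and $I(A)=2$.
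They use $H(X_M)=4$, whereas the pairwise sums of four independent bits
span only three dimensions. The CO rate $\frac94$ and the gap $\frac14$
found there are correct.

\begin{thebibliography}{11}

\bibitem{chan08}
C.~Chan, ``On tightness of mutual dependence upperbound for secret-key
capacity of multiple terminals,'' arXiv:0805.3200, 2008.

\bibitem{chan15}
C.~Chan, A.~Al-Bashabsheh, J.~B. Ebrahimi, T.~Kaced, and T.~Liu,
``Multivariate mutual information inspired by secret-key agreement,''
\emph{Proc. IEEE}, vol.~103, no.~10, pp.~1883--1913, 2015.

\bibitem{chan10}
C.~Chan and L.~Zheng, ``Mutual dependence for secret key agreement,'' in
\emph{Proc. 44th Conf. Information Sciences and Systems}, 2010.

\bibitem{csiszar04}
I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple
terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12,
pp.~3047--3061, 2004.

\bibitem{ding18}
N.~Ding, C.~Chan, Q.~Zhou, R.~A. Kennedy, and P.~Sadeghi, ``Determining
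optimal rates for communication for omniscience,'' arXiv:1611.08367,
2016.

\bibitem{edmonds70}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,''
in \emph{Combinatorial Structures and Their Applications}. Gordon and
Breach, 1970, pp.~69--87.

\bibitem{fujishige05}
S.~Fujishige, \emph{Submodular Functions and Optimization}, 2nd~ed.
Elsevier, 2005.

\bibitem{lovasz77}
L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in
\emph{Combinatorial Surveys}. Academic Press, 1977, pp.~45--86.

\bibitem{milo11}
N.~Milosavljevic, S.~Pawar, S.~El~Rouayheb, M.~Gastpar, and
K.~Ramchandran, ``Optimal deterministic polynomial-time data exchange
for omniscience,'' arXiv:1108.6046, 2011.

\bibitem{narayanan95}
H.~Narayanan, ``Convolution and Dilworth truncation of submodular
functions,'' \emph{J. Indian Inst. Sci.}, vol.~75, pp.~25--47, 1995.

\bibitem{pathegama26}
M.~Pathegama and S.~Bhattacharya, ``Tightness of the partition bound for
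multiterminal secret key capacity,'' arXiv:2611.29616, 2026.

\end{thebibliography}

\end{document}
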